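\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf Air Showers from Recoiling Mini Black Holes\\ in Models with Extra Dimensions:\\[2mm] Scaling Laws and Fluctuations}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the multiplicities, the lateral size and the electromagnetic to hadronic ratio of the air shower of a mini black hole, for any number $n$ of extra dimensions. The hole heats up and recoils at every emission, and the greybody factors and the cascade model are left general. For a large initial entropy $S$, an additive observable of the shower is Gaussian, with mean $S\Phi$ and variance $S\Psi$ given by explicit integrals. If a sub-shower responds at most as the power $s<(n+2)/2$ of its energy, the error on the mean and on the width is $O(S^{s/(n+2)})$. For the mean this order cannot be improved without a theory of the Planck phase. The power laws previously fitted to simulations follow, with slopes and intercepts in closed form. For $n\ge1$ the ratio of electromagnetic to hadronic energy departs from its limit by a fixed amount only with probability $e^{-cS}$.
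\end{abstract}

\section{Introduction}

A cosmic ray of $10^{19}$ eV meets an atmospheric nucleon at a centre of mass energy of about 140 TeV, ten times that of the LHC. If gravity propagates in large extra dimensions and becomes strong at a few TeV \cite{ADD}, such a collision can form a black hole \cite{DL,FS}. The hole evaporates at once, and all that can be observed is the air shower of its decay products \cite{AG}. One therefore needs to know how the shower depends on the hole, and how much it varies between events.

Cafarella, Corian\`o and Tomaras \cite{CCT} simulated these showers for $n=0,\dots,4$, assuming an instantaneous decay without back reaction. They fitted the multiplicity and the mean radius at the detector to power laws of the primary energy,
\begin{equation}
N=10^{q(n)}E^{\sigma(n)},\qquad R=10^{q'(n)}E^{\sigma'(n)},
\label{fits}
\end{equation}
and noticed that the intercepts depend linearly on the slopes. They found that the electromagnetic to hadronic ratio fluctuates too strongly to be decisive. This ratio matters for the proposal that Centauro events are black holes \cite{MMT}.

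Ahn, Ave, Cavagli\`a and Olinto \cite{AACO} estimated the depth of the shower maximum by superposing sub-showers of equal energy. Ahn and Cavagli\`a \cite{AC} added recoil to the simulation. They observed small fluctuations of the shower maximum and little sensitivity to the end of the decay. Event generators now include a running temperature, recoil and rotation \cite{gen}, and have been applied to neutrino telescopes \cite{MSV}. On the analytical side, the mean number of quanta is known to be proportional to the entropy \cite{Cav}, and the random recoil of a four-dimensional hole has been studied since Page \cite{recoil}. For proton showers, the fluctuations of the muon number have been traced to the first interaction \cite{CCR}. We know of no derivation of the distribution of the observables of a black hole shower, and of no bound on its sensitivity to the Planck phase.

We supply both. Result 1 gives the mean, the variance and the Gaussian limit of a general additive observable, with error bounds. Result 2 gives the parameters in (\ref{fits}). Result 3 is an exponential bound on the fluctuations of the energies at the detector. The form of the slopes is what a superposition argument would suggest. The normalization and the variance depend at leading order on the back reaction, and the variance also on the recoil. Our tools are the standard ones for fluid limits of Markov chains \cite{Kurtz} and Lindeberg's replacement method for martingales \cite{Bolt}. The main difficulty is that the mean evolution is singular at the end of the evaporation.

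We make the following assumptions. (1) The hole emits one quantum at a time and conserves four-momentum along the brane. (2) Standard Model masses are neglected. (3) The hole does not rotate, except in the last part of Section 6. (4) Different quanta fragment and shower independently. (5) The sub-showers start at the same point and are collinear. Neither a hadronic model nor a law for the Planck phase is chosen, and no simulation is used.

Section 2 collects the semiclassical formulas. Section 3 describes the evaporation in the laboratory frame, and Section 4 the sub-showers. Section 5 contains two estimates that control the back reaction. The observables are derived in Section 6, and Section 7 discusses the results and their limits.

\section{Extra Dimensions and Semiclassical Black Holes}

We use the conventions of \cite{DL,CCT} and set
\begin{equation}
d=n+2,\qquad b=\frac{n+2}{n+1},\qquad \kappa=\frac{n}{2n+2},
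\end{equation}
so that $1/b=1-1/d$ and $b/2=1-\kappa$. A Schwarzschild hole of mass $M$ has entropy and temperature \cite{MP}
\begin{equation}
S=\frac{4\pi\theta(n)}{d}\Big(\frac{M}{M_*}\Big)^{b},\qquad T=\frac{M}{bS},\qquad
\theta(n)=\frac1{\sqrt\pi}\Big(\frac{8\,\Gamma(\frac{n+3}{2})}{n+2}\Big)^{\frac1{n+1}},
\end{equation}
where $M_*$ is the gravity scale. As in \cite{CCT}, the hole initially retains a fraction $f_n$ of the centre of mass energy \cite{EG} and is at rest in that frame. For a primary of energy $E$ and a nucleon of mass $m_N\ll E$, its laboratory energy and entropy are then
\begin{equation}
\cE_0=f_nE,\qquad S_0=c_n\Big(\frac{E}{E_*}\Big)^{1-\kappa},\qquad
E_*=\frac{M_*^2}{2m_N},\qquad c_n=\frac{4\pi\theta(n)f_n^{\,b}}{d}.
\label{S0}
\end{equation}
The natural unit for the energies of the quanta is the boosted initial temperature,
\begin{equation}
\Theta=\frac{\cE_0}{M_0}\,T_0=\frac{\cE_0}{bS_0}\propto E^{\kappa}.
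\end{equation}

A quantum is described in the rest frame of the hole by its species $a$, its energy $\omega=uT$, and its speed $v$ along the brane. Brane fields have $v=1$, while bulk gravitons have $v\le1$. The greybody factors depend on $\omega$ through $\omega r_H$, with $r_H$ the horizon radius, and hence only through $u$. The normalized Hawking number spectrum is therefore a probability law $\nu$ for $(a,u,v)$ which does not depend on the mass. We call $\bar u>0$ the mean of $u$ under $\nu$.

\section{Modeling of the Evaporation: Recoil and Boost}

We measure energies by the component $(p^0+p^3)/2$, with the third axis along the primary. The true energy exceeds it by $(p^0-p^3)/2$, and these excesses add up to at most $m_N/2$ over all the decay products.

This component is the scalar product of $p$ with a fixed null vector. The ratio of the energy $\varepsilon$ of a quantum to the current energy $\cE$ of the hole can thus be evaluated in the current rest frame of the hole. Whatever the previous recoils have been,
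\begin{equation}
\frac{\varepsilon}{\cE}=zW,\qquad z=\frac{\omega}{M}=\frac{u}{bS},\qquad W=1+v\cos\chi ,
\end{equation}
where $\chi$ is the emission angle from the axis that the null vector defines in that frame. The new mass is given by $M'^2=(M-\omega)^2-v^2\omega^2$, and $z(1+v)\le1$. We introduce
\begin{equation}
y=S_0\,\frac{\cE}{\cE_0},\qquad \tau=\frac yS,\qquad x=\frac{\varepsilon}{\Theta}.
\end{equation}
Here $\tau$ is the current boosted temperature in units of $\Theta$, and initially $y=S_0$, $\tau=1$. The exact kinematics of one emission reduces to
\begin{equation}
x=\tau uW,\qquad y'=y-\frac xb,\qquad S'=S\big[(1-z)^2-v^2z^2\big]^{b/2}.
\label{chain}
\end{equation}
The bracket lies between $1-2z$ and $(1-z)^2$, and $1<b\le2$. Hence
\begin{equation}
\frac u2\le S-S'\le2u,\qquad S-S'=u+O(u^2/S).
\label{dS}
\end{equation}
In particular $S'\ge S/2$ and $y'\ge y/2$ when $u\le S/4$.

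The dynamics is specified by two hypotheses. Below, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $n$ and on the constants in the hypotheses, never on $S_0$.

\medskip\noindent
{\bf (H1)} Above some fixed entropy $S_P$, the variables $(a,u,v)$ are drawn from a law $\nu_S$ that depends only on the current entropy, and $\cos\chi$ is uniform and independent of them. For some $c_0>0$,
\[
\int e^{c_0u}\,\dd\nu\le C,\qquad \int e^{c_0u}\,\dd|\nu_S-\nu|\le C/S .
\]

\noindent
{\bf (H2)} For each fixed $S_1$, the number of quanta emitted after the entropy has fallen to $S_1$ or below has a bounded conditional second moment. Four-momentum is conserved, and a remnant is allowed.

\medskip
The Hawking spectrum cut off at the kinematic limit satisfies (H1). By (\ref{dS}), so does the spectrum in which $e^{-u}$ is replaced by the microcanonical factor $e^{S'-S}$ \cite{PW}. Nothing beyond (H2) is assumed about the Planck phase.

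\section{Fragmentation and the Response of the Atmosphere}

We fix the point of first interaction, the arrival direction and the detector level. An additive observable is a sum $O=\sum_kH_k$, where $H_k$ is the random contribution of the sub-shower of the $k$-th quantum. Examples are the number of particles of a given type, their total energy, and the sum of their distances from the axis. Invisible quanta have $H=0$.

Given the evaporation history, the $H_k$ are independent, and the law of each depends on the species and on $x$. It includes hadronization, decays and the whole cascade. We write
\[
h_a(x)=\E H,\qquad h_a^{(2)}(x)=\E H^2,\qquad D=x\,\frac{\dd}{\dd x},
\]
and measure $H$ in units of a typical response at the energy $\Theta$.

\medskip\noindent
{\bf (H3)} For some $0<s<d$, with $g(x)=1+x^s$ and for $j=0,1,2$,
\[
|D^jh_a|\le Cg,\qquad |D^jh_a^{(2)}|\le Cg^2,\qquad \E|H|^3\le Cg^3 .
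\]

These are only upper bounds, so smooth thresholds and absorption are allowed. For energies one can take $s=1$. For multiplicities, $s$ is any upper bound on the local slope of an ordinary shower above $\Theta$. We put $\beta=s/d$.

Our estimates are uniform over responses obeying (H3). The response may therefore depend on the initial mass through the fragmentation scale $Q\propto T_0$, which is the prescription of \cite{CCT}.

\section{Back Reaction and the Planck Phase}

The estimates of this section use only a weaker form of (H1). Write $\E_k$ for the expectation given everything that precedes the $k$-th emission, $k=0,1,\dots$

\medskip\noindent
{\bf (H0)} For large $S_k$: \quad $\E_ke^{c_0u}\le C$,\quad $\E_ku\ge c$,\quad $|\E_k\,u(W-1)|\le C/S_k$.

\medskip
We begin with a single emission. Let $p\ge0$ and $\lambda$ be real, and let $F$ satisfy $|D^jF(\tau)|\le A+B\tau^p$ for $j=0,1,2$. Set $\hat S=\max(S,2)$ and $G(y,S)=\hat S^\lambda F(y/\hat S)$. We claim that, for $S\ge4$,
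\begin{equation}
\begin{split}
G(y',S')-G(y,S)={}&-uS^{\lambda-1}\Big[\lambda F+\Big(\frac Wb-1\Big)DF\Big](\tau)\\
&+O\big((A+B\tau^p)\,S^{\lambda-2}(1+u)^{p+|\lambda|+2}\big).
\end{split}
\label{step}
\end{equation}

For $u\le S/4$ this is Taylor's formula in the variables $\ln y$ and $\ln S$. Their increments are $-uW/(bS)$ and $-u/S$, up to $O(u^2/S^2)$. The first derivatives of $G$ are $S^\lambda DF$ and $S^\lambda(\lambda F-DF)$. The second derivatives are $O(S^\lambda(A+B\tau^p))$ along the step, since $y$ and $S$ change by at most a factor of two.

For $u>S/4$ we use $y'\le\tau S$ and $2\le\hat S'\le S$, which give
\[
|G(y',S')|\le S^{\max(\lambda,0)+p}(A+B\tau^p).
\]
As $S<4u$, each term of (\ref{step}) is then separately bounded by the error term. This proves the claim.

Next we sum over the evaporation. Apply (\ref{step}) to $L_{p,\lambda}=\hat S^\lambda(y/\hat S)^p$. By (H0) and $1/b-1=-1/d$,
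\begin{equation}
\E_kL'_{p,\lambda}-L_{p,\lambda}=-\tau^pS^{\lambda-1}\Big[\Big(\lambda-\frac pd\Big)\E_ku+O(1/S)\Big].
\label{drift}
\end{equation}
Suppose that $\lambda>p/d-1$ and $\lambda\ne p/d$, and consider the nonnegative function
\[
L=\frac{L_{p,\lambda}-L_{p,p/d}}{\lambda-p/d}.
\]
Its mean increment is
\[
-\tau^pS^{\lambda-1}\big[\E_ku+O(S^{-1})+O(S^{p/d-\lambda-1})\big]\le-c\,\tau^pS^{\lambda-1},
\]
provided $S$ exceeds a constant $S_1$. Only finitely many pairs $(p,\lambda)$ will be used, and we choose one $S_1$ for all of them.

Let $K$ be the first index with $S_K\le S_1$. We sum the increments up to $\min(K,j)$ and let $j\to\infty$. The pair $(0,1)$ gives $\E K\le CS_0$, so $K$ is finite. Since $L\ge cy^p$ for $S\le S_1$, the general pair gives, from any starting state with $S_0>S_1$,
\begin{equation}
\E\sum_{k<K}\tau_k^pS_k^{\lambda-1}+\E\,y_K^p\le C\,\tau_0^p\,S_0^{\max(\lambda,\,p/d)} .
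\label{sum}
\end{equation}

The pair $(s,0)$ shows that $\E y_K^s\le CS_0^\beta$ when $\tau_0=1$. There is a matching lower bound. By (\ref{drift}), the mean increment of $L_{s,\beta}+L_{s,0}$ is $\tau^sS^{-1}[\beta\,\E_ku+O(S^{\beta-1})]$, which is positive for large $S_1$. This function starts above $S_0^\beta$, is bounded for fixed $S_0$, and is at most $Cy_K^s$ at the index $K$. Therefore
\begin{equation}
cS_0^\beta\le\E\,y_K^s\le CS_0^\beta .
\label{end}
\end{equation}
This is the weight with which the Planck phase enters the shower.

\section{Air Shower Observables}

We assume (H1)--(H3) and $S_0>S_1$. Brackets $\av{\cdot}$ denote the average over $\nu$, over $\chi$ and over the sub-shower.

\begin{itemize}

\item{\em Mean values and fluctuations}

On average, a hole that has kept a fraction $\zeta$ of its entropy has $\tau=\zeta^{-1/d}$. This motivates the definition
\begin{equation}
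(\cA F)(\tau)=\frac1{\bar u}\int_0^1F(\tau\zeta^{-1/d})\,\dd\zeta .
\end{equation}
If $|D^jF|\le A+B\tau^p$ with $p<d$, then $D^j\cA F$ obeys the same bound up to a constant factor. An integration by parts gives
\begin{equation}
\bar u\Big(\cA F-\frac1dD\cA F\Big)=F .
\label{ode}
\end{equation}
We now define
\begin{align}
\Phi&=\cA\bar h,\qquad \bar h(\tau)=\av{h_a(\tau uW)},\label{Phi}\\
\xi&=H-u\,\Phi(\tau)-u\Big(\frac Wb-1\Big)D\Phi(\tau),\label{xi}\\
\Psi&=\cA w,\qquad w(\tau)=\av{\xi^2},\label{Psi}
\end{align}
where $H$ is taken at $x=\tau uW$, and $\Psi$ is used only when $2s<d$. Eq.~(\ref{ode}) says that $\av\xi=0$. It also expresses $D^3\Phi$ through $D^2\Phi$ and $D^2\bar h$. So (H3) gives $|D^jw|\le Cg^2$ for $j\le2$.

Let $V=\hat S\,\Phi(y/\hat S)$ and $U=\hat S\,\Psi(y/\hat S)\ge0$. Put
\[
\Delta_k=H_k+V_{k+1}-V_k,\qquad \Gamma_k=U_{k+1}-U_k,\qquad g_k=g(\tau_k).
\]
If $O_{\rm end}$ is the contribution of all the quanta with $k\ge K$, and $\Delta_{\rm end}=O_{\rm end}-V_K$, we have the identity
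\begin{equation}
O-S_0\Phi(1)=\sum_{k<K}\Delta_k+\Delta_{\rm end}.
\label{tele}
\end{equation}

By (\ref{step}) with $\lambda=1$,
\[
\Delta_k=\xi_k+O\big(g_k(1+u)^{s+3}/S_k\big).
\]
By (\ref{step}), (\ref{ode}) and (H1), $\E_k\Gamma_k=-w(\tau_k)+O(g_k^2/S_k)$. Replacing $\nu_S$ by $\nu$ changes the mean of $\xi_k$ by $O(g_k/S_k)$, and that of $\xi_k^2$ by $O(g_k^2/S_k)$. Thus, for $k<K$,
\begin{gather}
|\E_k\Delta_k|\le Cg_k/S_k,\label{m1}\\
|\E_k(\Delta_k^2+\Gamma_k)|\le Cg_k^2/S_k,\qquad
\E_k(\Delta_k^2+|\Gamma_k|)^{3/2}\le Cg_k^3 .\label{m2}
\end{gather}
Each of the final quanta has $x\le by_K$. So (H2) and (H3) give
\begin{equation}
\E_K\Delta_{\rm end}^2\le Cg(y_K)^2,\qquad U_K\le Cg(y_K)^2 .
\label{m3}
\end{equation}
For fixed $S_0$ the conditional moments above are bounded and $\E K<\infty$. We may therefore take expectations of the sums term by term.

We start with the mean. Eq.~(\ref{sum}), for the pairs $(0,\beta)$ and $(s,0)$ and applied from the state $k<K$, gives
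\begin{equation}
\E_k\sum_{k\le j<K}g_j/S_j\le Cg_kS_k^\beta .
\label{rest}
\end{equation}
Together with (\ref{end}), (\ref{tele}), (\ref{m1}) and (\ref{m3}), this shows that $\E O=S_0\Phi(1)+O(S_0^\beta)$.

For the variance we assume $\beta<1/2$. The same bounds with $2s$ in place of $s$ give
\begin{equation}
\E\sum_{k<K}g_k^2/S_k+\E\,g(y_K)^2\le CS_0^{2\beta}.
\label{rest2}
\end{equation}
By (\ref{rest}), and by (\ref{sum}) for the pairs $(0,\beta)$ and $(2s,\beta)$,
\[
\E\Big(\sum_{k<K}\frac{g_k}{S_k}\Big)^2
\le2\,\E\sum_{k<K}\frac{g_k}{S_k}\,\E_k\!\!\sum_{k\le j<K}\frac{g_j}{S_j}
\le C\,\E\sum_{k<K}g_k^2S_k^{\beta-1}\le CS_0^{2\beta}.
\]
Hence (\ref{tele}) differs by $O(S_0^\beta)$, in root mean square, from the martingale sum $\mathcal M=\sum_{k<K}(\Delta_k-\E_k\Delta_k)$. The increments of $\mathcal M$ are orthogonal, so (\ref{m1})--(\ref{m3}) and (\ref{rest2}) give
\[
\E\mathcal M^2=-\E\sum_{k<K}\Gamma_k+O(S_0^{2\beta})=S_0\Psi(1)+O(S_0^{2\beta}).
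\]
The standard deviation of $O$ is therefore $\sqrt{S_0\Psi(1)}+O(S_0^\beta)$.

We turn to the distribution. Let $Z$ be a standard normal variable, and $\psi$ a function whose first four derivatives are bounded by one. The function $P(m,t)=\E\,\psi(m+\sqrt t\,Z)$ satisfies $\partial_tP=\frac12\partial_m^2P$ for $t\ge0$. With $\rho^2=\delta^2+|\delta'|$, Taylor's formula gives
\[
P(m+\delta,t+\delta')-P(m,t)=\delta\,\partial_mP+\tfrac12(\delta^2+\delta')\,\partial_m^2P+O\big(\min(\rho^2,\rho^3)\big).
\]
We use it along the sequence $m_k=S_0^{-1/2}\sum_{j<k}\Delta_j$, $t_k=U_k/S_0$. After summation over $k<K$, the first two terms have expectations $O(S_0^{\beta-1/2})$ and $O(S_0^{2\beta-1})$.

The remainder is $O(\rho^r)$ with $r=3-2\beta\in(2,3)$. We have $rs<d$, because $1-r\beta=(1-\beta)(1-2\beta)>0$. So (\ref{m2}), and (\ref{sum}) with $\lambda=1$, bound the summed remainder by
\[
CS_0^{-r/2}\,\E\sum_{k<K}g_k^r\le CS_0^{1-r/2}=CS_0^{\beta-1/2}.
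\]
Finally, by (\ref{m3}) and (\ref{rest2}), replacing $P(m_K,t_K)$ by $\psi(m_K+\Delta_{\rm end}/\sqrt{S_0})$ changes the expectation by $O(S_0^{\beta-1/2})$. We have proved the following.

\medskip
{\bf Result 1.} {\em Assume (H1)--(H3), and let $\Phi=\Phi(1)$ and $\Psi=\Psi(1)$ be given by (\ref{Phi})--(\ref{Psi}). Then
\begin{equation}
|\E O-S_0\Phi|\le CS_0^{s/(n+2)} .
\label{R1a}
\end{equation}
If $2s<n+2$, then also
\begin{gather}
\big|\sqrt{{\rm Var}\,O}-\sqrt{S_0\Psi}\,\big|\le CS_0^{s/(n+2)},\\
\Big|\E\,\psi\Big(\frac{O-S_0\Phi}{\sqrt{S_0}}\Big)-\E\,\psi\big(\sqrt\Psi\,Z\big)\Big|\le CS_0^{s/(n+2)-1/2}
\end{gather}
for every $\psi$ whose first four derivatives are bounded by one.}
\medskip

The order of the error in (\ref{R1a}) is optimal. Take $H=x^s$ for visible quanta, and compare two models that agree until the index $K$. In the first, the hole then becomes an invisible remnant. In the second it decays into two visible quanta, one of which has $x\ge y_K/2$. The models have the same $\Phi$, but by (\ref{end}) their means differ by at least $cS_0^\beta$.

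Independent emissions would give $\av{H^2}$ in place of $\av{\xi^2}$. The two subtractions in (\ref{xi}) account for the change of the later emissions caused by mass loss and recoil, and they are of leading order. As a check, for the total energy $H=x$ one finds $\Phi=b\tau$ and $\xi=0$, as conservation requires.

\item{\em Multiplicities}

In physical units the leading term of the mean is
\begin{equation}
\bar O=\frac{S_0}{\bar u}\int_0^1\dd\zeta\,\big\langle h_a\big(\Theta\,uW\zeta^{-1/d}\big)\big\rangle .
\label{master}
\end{equation}
At fixed response it depends on $E$ only through $S_0\propto E^{1-\kappa}$ and $\Theta\propto E^\kappa$. Let $\bar s=D\Phi/\Phi$. This is the average of the local slopes $D\ln h_a$ of the sub-showers, weighted by their contributions to (\ref{master}). Differentiation gives the first part of the next statement, and the integral $\int_0^1\zeta^{-s/d}\dd\zeta=d/(d-s)$ gives the second.

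\medskip
{\bf Result 2.} {\em The slope of the leading term of any positive additive observable is
\begin{equation}
\sigma(n)=\frac{\dd\ln\bar O}{\dd\ln E}=1-\frac{n}{2n+2}\,(1-\bar s).
\label{slope}
\end{equation}
If $h_a(\varepsilon)=A_a\varepsilon^s$, then $\bar s=s$ and
\begin{gather}
\E O=B_n\Big(\frac E{E_*}\Big)^{\sigma(n)}\big[1+O(S_0^{s/d-1})\big],\\
B_n=\frac{d}{d-s}\,\frac{\av{A_a(uW)^s}}{\bar u}\;c_n^{1-s}\Big(\frac{f_nE_*}{b}\Big)^s .
\end{gather}}

If the fragmentation scale runs with $T_0\propto E^{-1/(2n+2)}$, the scaling violation $-(2n+2)^{-1}\partial\ln\bar O/\partial\ln Q$ must be added to (\ref{slope}).

An instantaneous decay with the same spectrum has $bS_0/\bar u$ quanta, all at $\tau=1$. The back reaction thus multiplies the mean by $(n+1)/(n+2-s)$. For $s\to0$ we recover the known mean number $S_0/\bar u$ of quanta \cite{Cav}.

The slope exceeds that of an ordinary shower by $(1-\kappa)(1-\bar s)$. The excess is large for young showers, where $\bar s$ is small, and disappears for developed showers with $\bar s\simeq1$. This agrees with the contrast found in \cite{CCT} between impacts at 5,500 m and at 15,000 m. At fixed $\bar s<1$, however, (\ref{slope}) decreases with $n$, whereas the text of \cite{CCT} describes an increase.

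The intercept in (\ref{fits}) is
\begin{equation}
q(n)=-\sigma(n)\log_{10}E_*+\log_{10}B_n .
\end{equation}
The linear relation of \cite{CCT} is exact only if $\log B_n$ is linear in $\sigma(n)$. It looks accurate because $E_*$ is very far from the unit of energy. For example, take $M_*=1$ TeV and energies in eV, so that $\log_{10}E_*=14.73$. Take also a flat response and an $n$-independent spectrum, so that $B_n\propto c_n$. With the values of $f_n$ used in \cite{CCT} one finds
\[
\begin{array}{c|ccccc}
n&0&1&2&3&4\\ \hline
\sigma&1&3/4&2/3&5/8&3/5\\
\log_{10}c_n&0.80&0.32&0.13&0.02&-0.06
\end{array}
\]
The intercept spans a range of $5.0$. The five points are not collinear, but they lie within about $0.06$ of a line.

Result 1 also controls single events. Consider a multiplicity with power-law response and $s<1$, so that $\bar O$ is of order $S_0^{1-s}E^s$. Compare it with any standard event of the same energy and starting point for which $\E N^3\le CE^{3s}$. By the inequalities of Chebyshev and Markov, the cut $N>\bar O/2$ loses a fraction $O(1/S_0)$ of the black holes and accepts a fraction $O(S_0^{-3(1-s)})$ of the standard events.

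\item{\em Lateral distributions}

The mean radius is a ratio $R=O_r/O_N$ of two additive observables, the sum of the distances from the axis and the number of particles. When $2s<d$ for both, Result 1 gives $R=\bar O_r/\bar O_N$ in each event, up to relative fluctuations of order $S_0^{-1/2}$. By (\ref{slope}) its slope is $\kappa(\bar s_r-\bar s_N)$. If the multiplicity and the radius of a sub-shower behave as $\varepsilon^s$ and $\varepsilon^{s'}$, with $s+s'>0$, then
\begin{equation}
\sigma'(n)=\frac{n}{2n+2}\,s' ,
\end{equation}
and $10^{q'(n)}$ is the ratio of the two coefficients $B_nE_*^{-\sigma}$.

The slope of the radius thus has the same sign as in an ordinary shower and less than half its size. It vanishes for $n=0$. Ref.~\cite{CCT} reports a decreasing radius for the proton benchmark and a growing one for the black hole. This combination does not occur at large entropy in the present model, if the sub-showers behave like the benchmark. The emission angles, which we neglect, are typically $M_0/\cE_0=(2m_N/E)^{1/2}$ and decrease with energy. We have not repeated that simulation and do not identify the origin of the difference.

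\item{\em Energy ratios: electromagnetic versus hadronic}

For the energy carried to the detector by one component, we assume in addition
\begin{equation}
|H|\le Cx,\qquad |D^jh_a|\le Cx\quad(j=1,2),
\label{cal}
\end{equation}
and we take $n\ge1$. The corresponding fraction of the energy of the hole is $X=O/(bS_0)$. We now bound its tails.

Under (\ref{cal}) we have $|D^j\Phi|\le C\tau$ and $|V|\le Cy$. The derivation of (\ref{m1}) gives $|\E_k\Delta_k|\le C\tau/S$. We also have $|\Delta_k|\le C\tau u$. For $u\le S/4$ this follows from the mean value theorem, and for $u>S/4$ from $y\le4\tau u$. By energy conservation, the sum of all the future contributions differs from $V$ by at most $C_1y$, for some constant $C_1$.

Fix a real $t$, put $\varphi=|t|\tau$, and define, with a constant $\Lambda$ to be chosen,
\[
J=\min\Big(\Lambda t^2\frac{y^2}{S},\;C_1|t|y\Big)+2-\frac1{1+S}.
\]
We stop the evaporation as soon as $\Lambda\varphi\ge C_1$ or $S\le S_1$. At that moment $C_1|t|y\le J$. In the first case the second entry of the minimum is the smaller one. In the second case we use
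\[
C_1|t|y\le\Lambda t^2\frac{y^2}{S}+\frac{C_1^2S}{4\Lambda},
\]
and require $\Lambda\ge C_1^2S_1/4$.

Before the stop, the minimum equals $\Lambda t^2y^2/S$. For $u\le S/4$, the increment of $y^2/S$ is $\tau^2\gamma$, where by Taylor's formula
\[
\gamma=u(1-2W/b)+O(u^2/S).
\]
The leading term has the mean $-n\bar u/d$, which is negative because $n\ge1$. For $u>S/4$, the new minimum is at most $C_1|t|y\le4C_1\varphi u$. By (\ref{dS}), the last term of $J$ decreases by at least $u/(8S^2)$. Hence $t\Delta_k+J_{k+1}-J_k\le\Xi$, where
\[
\Xi=t\Delta_k+\Lambda\varphi^2\gamma\,\mathbf 1_{u\le S/4}+4C_1\varphi u\,\mathbf 1_{u>S/4}-\frac{u}{8S^2}.
\]
Since $\Lambda\varphi<C_1$, we have for large $S_1$
\[
|\Xi|\le C(\varphi+S^{-2})\,u,\qquad \E_k\Xi\le C\varphi/S-c\Lambda\varphi^2-c/S^2 ,
\]
with constants independent of $\Lambda$ and $S_1$.

For large $\Lambda$ and $S_1$, the bound on $|\Xi|$ is below $c_0u/2$. We use $e^\Xi\le1+\Xi+\Xi^2e^{|\Xi|}$, then (H1), and then $C\varphi/S\le c/(2S^2)+C'\varphi^2$. This gives
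\[
\E_ke^{\Xi}\le1+(C''-c\Lambda)\varphi^2+\frac{C}{S^4}-\frac{c}{2S^2}\le1 ,
\]
if first $S_1$ and then $\Lambda$ are chosen large enough.

So $\exp(t\sum_{j<k}\Delta_j+J_k)$ is a positive supermartingale up to the stop. There it dominates $\exp[t(O-S_0\Phi)]$. By Fatou's lemma,
\[
\E\,e^{t(O-S_0\Phi)}\le e^{J_0}\le e^{2+\Lambda t^2S_0}
\]
for all $t$. Optimizing Markov's inequality over $t$ gives the following.

\medskip
{\bf Result 3.} {\em Assume (H1), (H2), (\ref{cal}) and $n\ge1$. Then for every $\delta>0$
\begin{equation}
\Pr\big(|X-\Phi/b|>\delta\big)\le2e^2\exp(-c\,\delta^2S_0).
\end{equation}
Consequently, if $\Phi_{\rm had}$ is bounded away from zero, then for $0<\delta<1$
\begin{equation}
\Pr\Big(\Big|\frac{E_{\rm em}}{E_{\rm had}}-\frac{\Phi_{\rm em}}{\Phi_{\rm had}}\Big|>\delta\Big)\le C\exp(-c\,\delta^2S_0).
\end{equation}}

A heavy hole therefore cannot produce a Centauro-like ratio by a fluctuation, except with a probability exponentially small in its entropy.

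The width has a closed form when $H=x\eta$, where the fraction $\eta\in[0,1]$ has a law that depends on the species but not on the energy. This describes the decay products before they cascade. With $\bar\eta=\av{u\eta}/\bar u$ we find $\Phi=b\bar\eta\tau$ and $\xi=\tau uW(\eta-\bar\eta)$. To leading order, Result 1 gives
\begin{equation}
\E X=\bar\eta,\qquad
{\rm Var}\,X=\frac{(n+1)^2}{n(n+2)}\,\frac{\av{u^2W^2(\eta-\bar\eta)^2}}{\bar u\,S_0}.
\label{varX}
\end{equation}
For a common spectrum $u^2e^{-u}$ with $v=1$, the last factor is $16\,{\rm Var}(\eta)/(3S_0)\le4/(3S_0)$. At $E=10^{19}$ eV, with $n=4$ and $M_*=1$ TeV, one has $S_0\simeq320$ and the leading width is below $0.07$.

\item{\em Rotation and parton distributions}

The exponents hold well beyond (H1). Let the emission depend on the spin, the charges or the whole past history, with $S$ and $u$ still defined from the mass by the Schwarzschild formulas. We require only (H0) and (H2). The last condition of (H0) holds for any emission pattern that is symmetric under spatial inversion.

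Let $h_a=A_a\varepsilon^s$ with bounded $A_a\ge0$, and let $\E_k[A_a(uW)^s]\ge c$. In units of $\Theta^s$, the mean $\E_kH_k$ then lies between $c\tau_k^s$ and $C\tau_k^s$. Eq.~(\ref{sum}) for the pair $(s,1)$ gives $\E\sum_{k<K}\tau_k^s\le CS_0$. Conversely, by (\ref{drift}) the mean increment of $L_{s,1}$ is at least $-C\tau_k^s$, so that
\[
C\,\E\sum_{k<K}\tau_k^s\ge S_0-C\,\E y_K^s\ge S_0/2
\]
for large $S_0$. The final quanta contribute $O(S_0^\beta)$. Thus
\begin{equation}
c\,S_0\Theta^s\le\E O\le C\,S_0\Theta^s ,
\label{robust}
\end{equation}
and the exponent (\ref{slope}) is unchanged.

The exponent can change if the hole is formed on a parton with momentum fraction $x_B$. Then $S_0\propto(x_BE)^{1-\kappa}$, while $\cE_0$ is still $f_nE$. Take a geometric cross section $\propto x_B^{1/(n+1)}$, a bounded large-$x_B$ density, and a small-$x_B$ density $\propto x_B^{-1-\delta_0}$ without scale dependence. Impose a fixed entropy threshold, large enough for (\ref{robust}), so that $x_B\ge x_{\min}\propto1/E$. With $\alpha=(1-\kappa)(1-s)$ and $\varrho=1/(n+1)-\delta_0$, the mean over events is, within constant factors,
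\[
E^{s+\alpha}\int_{x_{\min}}^1x_B^{\varrho+\alpha-1}\dd x_B\Big/\int_{x_{\min}}^1x_B^{\varrho-1}\dd x_B .
\]
Up to logarithms when $\varrho=0$ or $\varrho+\alpha=0$, its exponent is
\begin{equation}
\sigma=s+\max(\varrho+\alpha,0)-\max(\varrho,0).
\end{equation}
For $s<1$ this equals (\ref{slope}) when $\varrho\ge0$. When $\varrho+\alpha\le0$, holes near threshold dominate and the slope is that of an ordinary shower. The limit $\bar\eta$ in (\ref{varX}), in contrast, depends on neither $x_B$, $E$ nor $M_*$.

\end{itemize}

\section{Discussion}

The shower of a heavy mini black hole is governed by its entropy $S_0$ and its boosted temperature $\Theta$. Given the response of the atmosphere to a single quantum, Eqs.~(\ref{Phi})--(\ref{Psi}) determine the mean and the Gaussian fluctuations of each additive observable. This replaces the fits of \cite{CCT} by formulas valid for every $n$, altitude and zenith angle, and removes the assumption of an instantaneous decay. The Planck phase changes the mean by a relative amount of order $S_0^{s/(n+2)-1}$, which quantifies, at large entropy, the insensitivity seen in \cite{AC}. The strong fluctuations of the energy ratio disappear as the entropy grows.

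The results have definite limits. They are expansions in $S_0$, and we have not computed the constants in the error terms. At $10^{15}$ eV, the energy scale of the Centauros, the example $n=4$, $M_*=1$ TeV has $S_0\simeq1$, and our bounds give no information. The larger values of $M_*$ now required by collider searches lower $S_0$ further at a given energy. The neglect of masses fails once the temperature falls below the masses of the important species, which happens first for small $n$.

The responses are an input, and (H3) has to be checked for the cascade model and detector of interest. For rotating holes we have obtained the exponents but not the coefficients. Finally, the comparison of single events assumes that the energy and the point of first interaction are known. Ref.~\cite{AACO} shows how much discriminating power is lost when the latter is not.

\end{document}
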